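\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Qbar}{\bar{\Q}}
\newcommand{\bfx}{{\mathbf x}}
\newcommand{\bfz}{{\mathbf z}}
\newcommand{\bfn}{{\mathbf n}}
\newcommand{\bfk}{{\mathbf k}}
\newcommand{\bfr}{{\mathbf r}}
\newcommand{\bfv}{{\mathbf v}}
\newcommand{\bfw}{{\mathbf w}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fc}{\mathfrak{c}}
\DeclareMathOperator{\den}{den}
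\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title[One equation, rationality, and height]{One differential equation, rationality, and height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Bell, Nguyen, and Zannier proved that a D-finite power series $\sum a_{\bfn}\bfx^{\bfn}$ with $h(a_{\bfn})=o(\log\Vert\bfn\Vert)$ is rational. For series over a number field, we replace D-finiteness by a single non-degenerate linear partial differential equation, and the height bound by the optimal bound $o(\Vert\bfn\Vert)$. The coefficients are then piecewise rational functions of $\bfn$, and the original conclusions hold as soon as $h(a_{\bfn})-\log\Vert\bfn\Vert\to-\infty$. For an arbitrary non-zero equation and heights $o(\log\Vert\bfn\Vert)$, we show that a product of binomials annihilates the series outside a thin set of exponents. We also obtain a P\'olya--Carlson theorem in several variables with no hypothesis on denominators.
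\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Write $\N=\{1,2,\ldots\}$ and $\N_0=\{0,1,\ldots\}$. Fix $m\in\N$ and variables $\bfx=(x_1,\ldots,x_m)$. For $\bfn\in\Z^m$, put $\bfx^{\bfn}=x_1^{n_1}\cdots x_m^{n_m}$ and $\Vert\bfn\Vert=|n_1|+\cdots+|n_m|$. Number fields are regarded as subfields of $\C$. We denote by $H$ the absolute Weil height, by $h$ its logarithm, and by $\den(\alpha)$ the least positive integer whose product with $\alpha$ is an algebraic integer.

A differential equation and a bound on the heights of the coefficients can together determine the shape of a power series. The usual differential hypothesis is \emph{D-finiteness} \cite{Lip89}: for each of the $m$ variables, the series satisfies an ordinary linear differential equation in that variable, with coefficients polynomial in $\bfx$. Such a system has a finite-dimensional solution space. The purpose of this paper is to show that one partial differential equation is enough.

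Building on work of van der Poorten--Shparlinski \cite{vdPS96} and Bell--Chen \cite{BC17}, the following results were obtained in \cite{BNZ20} and \cite{BCNZ24}. For a series $f=\sum a_{\bfn}\bfx^{\bfn}$, put $d_N=\lcm\{\den(a_{\bfn}):\Vert\bfn\Vert\leq N\}$. By a \emph{cyclotomic factor} we mean an irreducible polynomial $1-\zeta\bfx^{\bfw}$ with $\zeta$ a root of unity and $\bfw\in\N_0^m\setminus\{0\}$.

\begin{theorem}[Bell--Nguyen--Zannier 2020]\label{thm:BNZ}
Let $f\in\Qbar[[\bfx]]$ be D-finite with $h(a_{\bfn})=o(\log\Vert\bfn\Vert)$. Then $f$ is rational, its denominator is a product of distinct cyclotomic factors, and the $a_{\bfn}$ take finitely many values.
\end{theorem}

\begin{theorem}[Bell--Chen--Nguyen--Zannier 2024]\label{thm:BCNZ}
Let $f\in\Qbar[[\bfx]]$ be D-finite with $h(a_{\bfn})=o(\Vert\bfn\Vert)$ and $\log d_N=o(N)$. Then $f$ is rational and its denominator is a product of cyclotomic factors.
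\end{theorem}

When $m=1$, it is also known \cite{BNZ23} that an irrational D-finite series over a number field $K$ has $h(a_n)>[K:\Q]^{-1}\log n+O(1)$ on a set of positive upper density.

Let $L=\sum_{\Vert\alpha\Vert\leq d}P_\alpha(\bfx)\partial^\alpha$ be a differential operator of order $d$ with $P_\alpha\in\C[\bfx]$. Its principal symbol with respect to the derivations $\theta_i=x_i\,\partial/\partial x_i$ is
$$\sigma_L(\bfx,\xi)=\sum_{\Vert\alpha\Vert=d}P_\alpha(\bfx)\,\bfx^{-\alpha}\xi^\alpha.$$
A non-zero $\xi\in\R^m$ is \emph{degenerate} for $L$ if the Laurent polynomial $\sigma_L(\,\cdot\,,\xi)$ is identically zero. We call $L$ \emph{non-degenerate} if no non-zero $\xi\in\R_{\geq0}^m$ is degenerate for it. The Laplace and wave operators are non-degenerate, and so is a generic operator of any given order and degree.

Every D-finite series is annihilated by a non-degenerate operator. Indeed, the series $(\theta_1+\cdots+\theta_m)^jf$ are linearly dependent over $\C(\bfx)$, which gives an equation with symbol $P(\bfx)(\xi_1+\cdots+\xi_m)^d$. Moreover, the coefficients of a D-finite series over $\Qbar$ lie in a number field \cite{BNZ20}. Our main result therefore contains Theorems~\ref{thm:BNZ} and~\ref{thm:BCNZ}. A \emph{simple linear set} is a set $\bfn_0+\N_0\bfv_1+\cdots+\N_0\bfv_r\subseteq\N_0^m$ with $r\geq0$ and the $\bfv_i$ linearly independent.

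\begin{theorem}\label{thm:main1}
Let $K$ be a number field and let $f=\sum a_{\bfn}\bfx^{\bfn}\in K[[\bfx]]$. Assume that $Lf=0$ for one non-degenerate operator $L$ and that
\begin{equation}\label{eq:sublinear}
\lim_{\Vert\bfn\Vert\to\infty}\frac{h(a_{\bfn})}{\Vert\bfn\Vert}=0.
\end{equation}
\begin{itemize}
\item[(a)] There is a partition of $\N_0^m$ into finitely many simple linear sets, on each of which $a_{\bfn}=P(\bfn)/Q(\bfn)$ for polynomials $P,Q$ over $K$ with $Q$ nowhere zero on the set. In particular, $h(a_{\bfn})=O(\log\Vert\bfn\Vert)$.
\item[(b)] If $\log d_N=o(N)$, then $f$ is rational and its denominator is a product of cyclotomic factors.
\item[(c)] If $h(a_{\bfn})-\log\Vert\bfn\Vert\to-\infty$, then $f$ is rational, its denominator is a product of distinct cyclotomic factors, and the $a_{\bfn}$ take finitely many values.
\end{itemize}
\end{theorem}

The hypotheses are sharp. The series $(1-4x^r)^{-1/2}$ with $r$ large show that \eqref{eq:sublinear} cannot be relaxed to $h(a_{\bfn})\leq\epsilon\Vert\bfn\Vert$ for any fixed $\epsilon>0$. The series $\log(1-x)$ shows that the threshold in (c) is exact. For $m\geq2$ and $\bfw\in\N_0^m\setminus\{0\}$, the lacunary series $\sum_j\bfx^{j!\,\bfw}$ is annihilated by $\sum_{i<l}(w_l\theta_i-w_i\theta_l)^2$, so one degenerate ray in $\R^m_{\geq 0}$ is enough to destroy the conclusion. The series in (a) need not be D-finite. For instance, $\sum\bfx^{\bfn}/(n_1^2+n_2^2+1)$ is not (see \cite{AP02}), although it is annihilated by the non-degenerate operator $(\theta_1+\theta_2)(1-x_1)(1-x_2)(\theta_1^2+\theta_2^2+1)$.

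Our second result describes what remains of Theorem~\ref{thm:BNZ} when nothing is assumed about the equation. Exceptional exponents must now be allowed, since $\theta_1^2-\theta_2$ annihilates $\sum_n x_1^nx_2^{n^2}$.

\begin{theorem}\label{thm:main2}
Let $K$ be a number field and let $L$ be any non-zero linear differential operator with polynomial coefficients. There exist $C>0$ and pairwise non-proportional $\bfv_1,\ldots,\bfv_s\in\Z^m\setminus\{0\}$, depending only on $K$ and $L$, with the following property. Let $f=\sum a_{\bfn}\bfx^{\bfn}\in K[[\bfx]]$ satisfy $Lf=0$, and let $S$ be the set of exponents occurring in $(1-\bfx^{\bfv_1})\cdots(1-\bfx^{\bfv_s})f$. Then
$$\#\{\bfn\in S:\Vert\bfn\Vert\leq N\}=O(N^{m-1}H_N^C),\quad\text{where } H_N=2\max_{\Vert\bfn\Vert\leq2N}H(a_{\bfn}).$$
If $h(a_{\bfn})=o(\log\Vert\bfn\Vert)$, then this count is at most $N^{m-1+o(1)}$, and every limit of $\bfn/\Vert\bfn\Vert$ as $\bfn\to\infty$ in $S$ is degenerate for $L$.
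\end{theorem}

The exponent $m-1$ is optimal, since any series in $x_1,\ldots,x_{m-1}$ satisfies $\theta_mf=0$. For degenerate $L$ we do not obtain a classification in the whole range \eqref{eq:sublinear}.

Our last result needs no equation. Let $\T$ be the unit circle, and note that \eqref{eq:sublinear} makes a series over a number field converge on the open unit polydisc.

\begin{theorem}\label{thm:main3}
Let $K$ be a number field and let $f\in K[[\bfx]]$ satisfy \eqref{eq:sublinear}. If $f$ extends holomorphically to a neighborhood of one point of $\T^m$, then there is a non-zero polynomial $Q$ such that $\sum Q(\bfn)a_{\bfn}\bfx^{\bfn}$ is a rational function whose denominator is a product of cyclotomic factors.
\end{theorem}

For integer coefficients, results of this kind go back to P\'olya and Carlson \cite{Car21}, and versions in several variables are due to Straube \cite{Str87} and Yu \cite{Yu23}. Univariate criteria allowing certain denominators appear in \cite{BNZ23,BGNS23}. From the last two papers we take the idea of multiplying the coefficients by an auxiliary integer-valued polynomial. We also use the dilation argument of Kari and Szabados \cite{KS20}, who proved that a finitely valued integer array satisfying a recurrence with constant coefficients is annihilated by a product of binomials. Simple linear sets were used to describe multivariate D-finite series by Bell and Smertnig \cite{BS22}.

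The paper is arranged as follows. Section~\ref{sec:arrays} turns a differential equation into an analytic property of the coefficients, which we call regularity. Section~\ref{sec:height} combines regularity with the height bound. The remaining three sections prove Theorems~\ref{thm:main1}, \ref{thm:main2}, and~\ref{thm:main3}.

\section{Arrays and operators}\label{sec:arrays}
For $\bfz\in\C^m$ put $|\bfz|=\max|z_i|$, and let $B(\bfn,\rho)=\{\bfk\in\Z^m:|\bfk-\bfn|\leq\rho\}$. A \emph{direction} is a vector $\xi\in\R^m$ with $|\xi|=1$. Let $\Gamma(\xi,\delta)$ be the set of non-zero $\bfn\in\Z^m$ with $|\bfn/|\bfn|-\xi|<\delta$. A statement holds \emph{near $\xi$} if, for some $\delta>0$, it holds for all but finitely many $\bfn\in\Gamma(\xi,\delta)$. We fix $\nu\in\R_{>0}^m$ with coordinates linearly independent over $\Q$.

For a Laurent polynomial $P=\sum p_{\bfk}\bfx^{\bfk}$, put $\ell(P)=\sum|p_{\bfk}|$ and $\deg P=\max\{|\bfk|:p_{\bfk}\neq0\}$. Let $P^*=\sum\bar p_{\bfk}\bfx^{-\bfk}$, and let $Z(P)$ be the zero set of $P$ in $\T^m$. We have
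\begin{equation}\label{eq:length}
\ell(P)\leq(2\deg P+1)^m\max_{\T^m}|P|.
\end{equation}
For polynomials in the index $\bfn$ (or in $\bfz$), degree means total degree. A \emph{binomial product} is a product of factors $1-\bfx^{\bfv}$ with $\bfv\in\Z^m\setminus\{0\}$.

An \emph{array} is a function $a:\Z^m\to\C$, identified with the formal series $\sum a_{\bfn}\bfx^{\bfn}$. Let $\cW$ be the ring of differential operators with Laurent polynomial coefficients. Each $L\in\cW$ is a finite sum
\begin{equation}\label{eq:L}
L=\sum_{\bfk}c_{\bfk}(\theta)\bfx^{\bfk},\qquad\text{acting by}\qquad(La)_{\bfn}=\sum_{\bfk}c_{\bfk}(\bfn)a_{\bfn-\bfk}.
\end{equation}
Its order is $d=\max\deg c_{\bfk}$, and the coefficient of $\bfx^{\bfk}$ in $\sigma_L$ is the homogeneous part of degree $d$ of $c_{\bfk}(\xi)$.

\subsection{Non-degenerate arrays}
\begin{definition}
An array $a$ is non-degenerate if for every direction $\xi$ there is $L\in\cW$ such that $\sigma_L(\,\cdot\,,\xi)\neq0$ and $La$ vanishes near $\xi$.
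\end{definition}

The series in Theorem~\ref{thm:main1} is such an array: for $\xi\notin\R^m_{\geq0}$ we may take $L=1$.

\begin{lemma}\label{lem:module}
The non-degenerate arrays form a left $\cW$-module.
\end{lemma}
\begin{proof}
Let $L,T\in\cW$ with $L\neq0$. The characteristic variety of a submodule of $\cW/\cW L$ is contained in that of $\cW/\cW L$, which is $\{\sigma_L=0\}$ \cite[\S2.2 and Appendix~D]{HTT08}. Applying this to the submodule generated by $T$, we find $L'$ such that $L'T\in\cW L$ and $\sigma_{L'}$ is a power of $\sigma_L$. Suppose that $La$ vanishes near $\xi$. Then so does $L'(Ta)$, which gives stability under $\cW$. If also $Tb$ vanishes near $\xi$, then so does $L'T(a+b)$, which gives stability under sums.
\end{proof}

A subset of $\Z^m$ is \emph{semilinear} if it is a Boolean combination of rational affine half-spaces and residue classes. A semilinear subset of $\N_0^m$ is a finite disjoint union of simple linear sets \cite{GS66,ES69}. Let $E(\xi)$ be the smallest linear subspace of $\R^m$ that is defined over $\Q$ and contains $\xi$.

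\begin{lemma}\label{lem:semilinear}
Let $Y$ be semilinear and let $\xi$ be a direction. There is a non-zero $\bfv\in E(\xi)\cap\Z^m$ such that, near $\xi$, we have $\bfn\in Y$ if and only if $\bfn+\bfv\in Y$. Hence $Q(\theta)1_Y$ is non-degenerate for every polynomial $Q$.
\end{lemma}
\begin{proof}
Let $\lambda$ be a rational linear form. The truth value of $\lambda(\bfn)\geq c$ is constant near $\xi$ if $\lambda(\xi)\neq0$, and is invariant under $E(\xi)$ otherwise. So it suffices to take $\bfv$ divisible by all the moduli that define $Y$. Then $(1-\bfx^{\bfv})^{1+\deg Q}Q(\theta)1_Y$ vanishes near $\xi$.
\end{proof}

\subsection{Regular arrays}
\begin{definition}\label{def:regular}
Let $a$ be an array with $|a_{\bfn}|\leq e^{o(|\bfn|)}$ and let $Z\subseteq\T^m$ be closed. We say that $a$ is concentrated on $Z$ at $\xi$ if, for every Laurent polynomial $R$ with $|R|<1$ on $Z$, there is $\delta>0$ such that
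\begin{equation}\label{eq:conc}
\max\{|(R^ja)_{\bfn}|:\ \bfn\in\Gamma(\xi,\delta),\ |\bfn|\leq N,\ 0\leq j\leq\delta|\bfn|\}\leq e^{o(N)}.
\end{equation}
We call $a$ regular if at every direction it is concentrated on some $Z\neq\T^m$.
\end{definition}

We shall need to commute $R^j$ with polynomials in $\theta$. Put $r=\deg R$ and $\kappa=r\ell(R)$. For $\Vert\alpha\Vert\leq j$ we have $\theta^\alpha(R^j)=G_{j,\alpha}R^{j-\Vert\alpha\Vert}$, where
$$G_{j,0}=1,\qquad\deg G_{j,\alpha}\leq r\Vert\alpha\Vert,\qquad\ell(G_{j,\alpha})\leq(\kappa j)^{\Vert\alpha\Vert}.$$
This follows by induction from $\theta_i(GR^{s})=(R\,\theta_iG+sG\,\theta_iR)R^{s-1}$. For a polynomial $Q$ of degree at most $j$, Taylor's formula for $Q(\bfn-\bfk)$ now gives
\begin{equation}\label{eq:Leibniz}
(R^jQ(\theta)a)_{\bfn}=\sum_\alpha(-1)^{\Vert\alpha\Vert}\frac{\partial^\alpha Q(\bfn)}{\alpha!}\,\bigl(G_{j,\alpha}R^{j-\Vert\alpha\Vert}a\bigr)_{\bfn}.
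\end{equation}

A family of polynomials $Q_N$, with $N\to\infty$ through some sequence, is \emph{small} if $\deg Q_N=o(N)$ and $|Q_N(\bfz)|\leq e^{o(N)}$ uniformly for complex $|\bfz|\leq2N$.

\begin{lemma}\label{lem:multiplier}
Suppose that $|a_{\bfn}|\leq e^{o(|\bfn|)}$, that \eqref{eq:conc} holds, and that $(Q_N)$ is small. Then \eqref{eq:conc} holds with $Q_N(\theta)a$ in place of $a$ and $\delta/2$ in place of $\delta$.
\end{lemma}
\begin{proof}
Put $d=1+\deg Q_N$ and let $C$ be large in terms of $R$ and $\delta$. If $j\leq Cd$, the trivial bound $\ell(R)^je^{o(N)}$ suffices. Otherwise $|\bfn|\geq2Cd/\delta$, so the points of $B(\bfn,rd)$ lie in $\Gamma(\xi,\delta)$ and have norm between $|\bfn|/2$ and $2N$. Cauchy's estimate gives $|\partial^\alpha Q_N(\bfn)|/\alpha!\leq e^{o(N)}N^{-\Vert\alpha\Vert}$. Thus each of the at most $d^m$ terms in \eqref{eq:Leibniz} is bounded by $e^{o(N)}(\kappa\delta)^{\Vert\alpha\Vert}\leq e^{o(N)}$.
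\end{proof}

For $L$ as in \eqref{eq:L}, put $\mu(\bfn)=\max_{\bfk}|c_{\bfk}(\bfn)|$. We say that $L$ is \emph{$\rho$-steady at $\bfn$} if $\mu(\bfn)>0$ and $|c_{\bfk}(\bfz)|\leq2\mu(\bfn)$ for all $\bfk$ and all complex $\bfz$ with $|\bfz-\bfn|\leq\rho$. In that case we put
$$L_{\bfn}=\mu(\bfn)^{-1}\sum_{\bfk}c_{\bfk}(\bfn)\bfx^{\bfk}.$$
The next lemma is an elementary counterpart of Sato's theorem that the analytic singularities of a solution lie in the characteristic variety.

\begin{lemma}\label{lem:PDE}
Let $L\in\cW\setminus\{0\}$, and let $P\neq0$ and $R$ be Laurent polynomials with $|R|<1$ on $Z(P)$. There exist $\delta,C>0$ with the following property. Suppose that $\rho\geq C$, that $L$ is $\rho$-steady at $\bfn_0$, and that $\ell(L_{\bfn_0}-P)\leq\delta$. If $La=0$ and $|a|\leq X$ on $B(\bfn_0,\rho)$, then $|R^ja|\leq CX$ on $B(\bfn_0,\delta\rho)$ for $0\leq j\leq\delta\rho$.
\end{lemma}
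\begin{proof}
For large $s$, the Laurent polynomial $R(1-PP^*/\ell(P)^2)^s$ has modulus less than $1$ on $\T^m$. By \eqref{eq:length}, the lengths of its powers tend to $0$. It is enough to prove the lemma for a power of $R$, so we may assume that
$$R=R_1+R_2P,\qquad\ell(R_1)\leq1/2.$$

Let $d$ be the order of $L$ and divide $L$ by $\mu(\bfn_0)$. Let $\lambda$ be large in terms of $L,P,R_1,R_2$, and let $0<\gamma<1/4$. Implied constants below do not depend on $\gamma$ or $\delta$. For $0\leq j\leq\gamma\rho/\lambda$, let $X_j$ be the maximum of $|R^ja|$ on $B(\bfn_0,2\gamma\rho-\lambda j)$. For $\bfn\in B(\bfn_0,2\gamma\rho)$ we have $(R^jLa)_{\bfn}=0$, and Cauchy's estimates give
$$c_{\bfk}(\bfn)-c_{\bfk}(\bfn_0)=O(\gamma),\qquad\partial^\alpha c_{\bfk}(\bfn)=O(\rho^{-\Vert\alpha\Vert}).$$
For $j\geq d$, expand $(R^jLa)_{\bfn}$ by applying \eqref{eq:Leibniz} to each $c_{\bfk}(\theta)\bfx^{\bfk}a$. The terms with $\alpha=0$ amount to applying to $R^ja$ a Laurent polynomial that differs from $P$ by $O(\gamma+\delta)$ in length. The other terms carry a factor $O(j/\rho)=O(\gamma)$. This bounds $PR^ja$, and from $R^{j+1}a=R_1R^ja+R_2PR^ja$ we obtain
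$$X_{j+1}\leq\tfrac12X_j+O(\gamma+\delta)\max_{0\leq i\leq d}X_{j-i}.$$
Take $\gamma$ small and $\delta=\gamma/\lambda$. Then $X_j\leq\max(X_0,\ldots,X_d)=O(X)$ for all $j\leq\delta\rho$.
\end{proof}

\begin{corollary}\label{cor:regular}
Let $a$ be non-degenerate with $|a_{\bfn}|\leq e^{o(|\bfn|)}$. Then $a$ is regular. More generally, $a+Q(\theta)b$ is regular for every regular $b$ and every polynomial $Q$.
\end{corollary}
\begin{proof}
Fix $\xi$ and a corresponding $L$ of order $d$. Near $\xi$ we have $\mu(\bfn)\gg|\bfn|^d$, so $L$ is $\gamma|\bfn|$-steady at $\bfn$ for some $\gamma>0$. As $|\bfn|\to\infty$ and $\bfn/|\bfn|\to\xi$, the polynomial $L_{\bfn}$ tends to a non-zero scalar multiple $P$ of $\sigma_L(\,\cdot\,,\xi)$. Lemma~\ref{lem:PDE}, with $\rho$ a small multiple of $|\bfn|$, shows that $a$ is concentrated on $Z(P)$ at $\xi$. If $b$ is concentrated on $Z\neq\T^m$, then so is $Q(\theta)b$ by Lemma~\ref{lem:multiplier}. The sum is concentrated on $Z\cup Z(P)$, which is a proper subset because $Z(P)$ is nowhere dense.
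\end{proof}

The following fact is familiar from prediction theory \cite{HL58}.

\begin{lemma}\label{lem:Szego}
For every closed $Z\subsetneq\T^m$ there is a Laurent polynomial $R=1+\sum_{\nu\cdot\bfk>0}r_{\bfk}\bfx^{\bfk}$ with $|R|<1$ on $Z$.
\end{lemma}
\begin{proof}
Choose a real trigonometric polynomial $g=\sum g_{\bfk}\bfx^{\bfk}$ of mean zero that is negative on $Z$. Then $G=2\sum_{\nu\cdot\bfk>0}g_{\bfk}\bfx^{\bfk}$ has real part $g$ on $\T^m$, so $|e^G|<1$ on $Z$. Take $R=\sum_{i\leq s}G^i/i!$ with $s$ large.
\end{proof}

\section{Height}\label{sec:height}
We use the standard properties of heights \cite[Chapter~1]{BG06}. In particular, if $D=[K:\Q]$, $\alpha\in K^*$, and $\tau:K\to\C$ is an embedding, then
\begin{equation}\label{eq:Liouville}
\den(\alpha)\leq H(\alpha)^D,\qquad H(\alpha)^{-D}\leq|\tau(\alpha)|\leq H(\alpha)^D.
\end{equation}

\begin{definition}
An array $b$ has property $\cP$ if its values lie in a number field, its support lies in a translate of $\N_0^m$, and $h(b_{\bfn})=o(|\bfn|)$.
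\end{definition}

\subsection{Integral arrays}
For algebraic integers, an estimate such as \eqref{eq:conc} forces exact vanishing.

\begin{proposition}\label{prop:binomial}
Let $K$ be a number field and let $Z\subsetneq\T^m$ be closed. There exist a Laurent polynomial $R$ with $|R|<1$ on $Z$, a binomial product $U$, and $C_1,C_2\in\N$ with the following property. Let $t\in\N$ and $\bfn\in\Z^m$, and let $b$ be an array such that on $B(\bfn,C_2t)$:
\begin{itemize}
\item[(i)] the values of $b$ lie in $\cO_K$ and their conjugates have modulus at most $e^t$;
\item[(ii)] $|R^jb|\leq e^t$ for $0\leq j\leq C_2t$.
\end{itemize}
Then $(U^{C_1t}b)_{\bfn}=0$. At the cost of increasing $C_2$, we may increase $C_1$ and replace $U$ by any binomial product that it divides.
\end{proposition}
\begin{proof}
We may assume that $Z\neq\emptyset$ and $\sqrt{-1}\in K$. Let $\tau$ run over the embeddings of $K$ other than the inclusion and its complex conjugate. Following Fekete's method \cite{Fek23}, we first find a non-zero Laurent polynomial $V$ over $\cO_K$ and $\vartheta>0$ such that
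\begin{equation}\label{eq:Fekete}
|V|<\vartheta\ \text{on }Z,\qquad\vartheta^2\prod_\tau\ell(V^\tau)<1.
\end{equation}
Let $R_0$ be given by Lemma~\ref{lem:Szego}, and choose $\epsilon>0$ with $|R_0|\leq e^{-2\epsilon}$ on $Z$. For $T\in\N$, put $\Sigma=B(0,(1+\deg R_0)T)$. The Laurent polynomials supported in $\Sigma$ have a basis consisting of $\bfx^{\bfk}R_0^T$ for $|\bfk|\leq T$ and $\bfx^{\bfk}$ for the other $\bfk\in\Sigma$. When the exponents are ordered by $\nu\cdot\bfk$, this basis is unitriangular with respect to the monomials.

Require the coordinates of $V$ in this basis to have modulus at most $e^{\epsilon T}$ for $|\bfk|\leq T$ and at most $e^{-cT}$ otherwise. Require the coefficients of each $V^\tau$ to have modulus at most $1$. For small fixed $c>0$, these conditions define a symmetric convex body in $(K\otimes\R)^\Sigma$ of volume at least $\exp(c'T^{m+1})$ with $c'>0$. The lattice $\cO_K^\Sigma$ has rank $O(T^m)$ and covolume $\exp(O(T^m))$. For large $T$, Minkowski's theorem gives $V\neq0$ with $\ell(V^\tau)\leq\#\Sigma$ and $|V|\leq\#\Sigma\,(e^{-\epsilon T}+e^{-cT})$ on $Z$. This yields \eqref{eq:Fekete}. Put $R=V/\vartheta$.

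Let $I$ be the set of $G\in\Z[\bfx^{\pm1}]$ for which there exist $C_1,C_2$ such that (i) and (ii) always imply $(G^{C_1t}b)_{\bfn}=0$. After increasing $C_2$, this vanishing holds on $B(\bfn,Ct)$ for any prescribed $C$. By the binomial theorem, it follows that $I$ is an ideal. The same observation gives the last assertion of the proposition. It remains to find a binomial product in $I$.

\emph{The ideal $I$ is non-zero.} Let $j=C_1t$, with $C_2$ large in terms of $C_1$ and $C$. On $B(\bfn,Ct)$, the values of $V^jb$ are algebraic integers whose norm has modulus at most
$$\Bigl(\vartheta^2\prod_\tau\ell(V^\tau)\Bigr)^je^{[K:\Q]t}.$$
For large $C_1$ they therefore vanish. Hence $I$ contains the norm of $V$ from $K$ to $\Q$.

\emph{If $G\in I$ and $p>\ell(G)$ is prime, then $G(\bfx^p)\in I$.} Here $\bfx^p=(x_1^p,\ldots,x_m^p)$. Write $G(\bfx^p)=G^p+pG'$ with $G'$ over $\Z$, let $C_1$ be the constant of $G$, and put $u=C't$ with $C'$ a large integer. In the binomial expansion of $(G(\bfx^p)^ub)_{\bfn}$, the terms containing $G^{pi}$ with $i\geq C_1t$ vanish when $C_2$ is large. So this number lies in $p^{u-C_1t}\cO_K$. Its conjugates have modulus at most $\ell(G)^ue^t<p^{u-C_1t}$, so it is zero.

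We finish as in \cite{KS20}. Fix a non-zero $G=\sum g_{\bfk}\bfx^{\bfk}\in I$ and put $M=\ell(G)!$. For $i\geq0$, all prime factors of $1+iM$ exceed $\ell(G)$, so $G(\bfx^{1+iM})\in I$. Therefore $\sum g_{\bfk}\bfx^{\bfk}\Phi(\bfx^{M\bfk})\in I$ for every $\Phi\in\Z[\bfx^{\pm1}][y]$. Fix an exponent $\bfk_0$ of $G$ and take $\Phi=\prod(y-\bfx^{M\bfk})$, where $\bfk$ runs over the other exponents. Removing a monomial and the non-zero integer $g_{\bfk_0}$, we get $\prod(1-\bfx^{M(\bfk-\bfk_0)})\in I$.
\end{proof}

\subsection{Auxiliary polynomials and sparse arrays}
\begin{lemma}\label{lem:box}
Fix $k\geq1$ of the $m$ coordinates. For each $N$, let $S_N\subseteq B(0,N)$, and let $D_{\bfn}$, for $\bfn\in S_N$, be positive integers with $\sum\log D_{\bfn}=o(N^{k+1})$. There is a small family of non-zero integer-valued polynomials $Q_N$ in the chosen coordinates with $D_{\bfn}\mid Q_N(\bfn)$ for $\bfn\in S_N$. The family remains small if each $Q_N$ is given a new index $N'\geq N$.
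\end{lemma}
\begin{proof}
Let $T\in\N$ be least with $2^{T^{k+1}}>\prod D_{\bfn}$, so that $T=o(N)$. Say the coordinates are $z_1,\ldots,z_k$. Among the $2^{T^{k+1}}$ polynomials
$$\sum_{0\leq\alpha_1,\ldots,\alpha_k<T}c_\alpha\binom{z_1}{\alpha_1}\cdots\binom{z_k}{\alpha_k},\qquad c_\alpha\in\{0,\ldots,2^T-1\},$$
two agree modulo $D_{\bfn}$ at every $\bfn\in S_N$. Let $Q_N$ be their difference. Its degree is at most $kT$, and for $|\bfz|\leq2N'$ it is bounded by $T^k2^T\binom{2N'+T}{T}^k=e^{o(N')}$.
\end{proof}

The next result plays the role of Fabry's gap theorem.

\begin{proposition}\label{prop:sparse}
Let $b$ be a regular array with property $\cP$, supported in an irreducible variety $V\subseteq\C^m$ of dimension $k\geq1$. If the support of $b$ has $o(N^k)$ points in $B(0,N)$, then it is not Zariski dense in $V$.
\end{proposition}
\begin{proof}
Choose $k$ coordinates that are algebraically independent on $V$. Apply Lemma~\ref{lem:box} with $S_N$ the part of the support in $B(0,N)$ and $D_{\bfn}=2^N$. For large $N$ we have $|Q_N|<2^N$ on $S_N$, so $Q_N$ vanishes on $S_N$. It does not vanish identically on $V$.

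Suppose that the support is dense in $V$. Then $Q_N(\theta)b\neq0$. Let $\bfn$ be the point of its support at which $\nu\cdot\bfn$ is least, and put $N'=|\bfn|>N$. Pass to a subsequence along which $N'$ increases and $\bfn/N'$ tends to a direction $\xi$. Let $b$ be concentrated on $Z\neq\T^m$ at $\xi$. Take $R$ from Lemma~\ref{lem:Szego} and $\vartheta\in(0,1)$ with $|R|<\vartheta$ on $Z$. By the choice of $\bfn$,
$$(R^jQ_N(\theta)b)_{\bfn}=Q_N(\bfn)b_{\bfn}\qquad\text{for every }j.$$
The right-hand side has modulus at least $e^{-o(N')}$, by \eqref{eq:Liouville} and because $Q_N(\bfn)$ is a non-zero integer. Lemma~\ref{lem:multiplier}, applied to $R/\vartheta$ with $j=\lfloor\delta N'/2\rfloor$, bounds the left-hand side by $\vartheta^je^{o(N')}$. This is a contradiction.
\end{proof}

By a \emph{flat} we mean an affine subspace spanned by points of $\Z^m$. We use the same letter for a flat and its complexification.

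\begin{corollary}\label{cor:flats}
If $b$ is regular and has property $\cP$, then the Zariski closure of its support is a finite union of flats.
\end{corollary}
\begin{proof}
Let $V$ be a component of dimension $k\geq1$. Choose a polynomial $G$ over $\Q$ that vanishes on the other components but not on $V$. Then the support of $G(\theta)b$ is a dense subset of $V$. By Pila's theorem \cite{Pil95}, an irreducible variety of dimension $k$ and degree $g$ has $O_\epsilon(N^{k-1+1/g+\epsilon})$ points in $B(0,N)$. Proposition~\ref{prop:sparse} therefore forces $g=1$.
\end{proof}

\subsection{The generic structure of a regular array}
Let $A$ be a flat of dimension $k\geq1$, fix $\bfn_*\in A\cap\Z^m$, and put $F=A-\bfn_*\subseteq\R^m$. A finite set of rational linear hyperplanes of $F$, called \emph{walls}, divides $F$ into open \emph{chambers}. Given also $M\in\N$, a chamber $\fc$, and $\bfr\in A\cap\Z^m$, put
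$$Y(\fc,\bfr)=\{\bfn\in(\bfn_*+\fc)\cap\Z^m:\ \bfn\equiv\bfr\bmod M\}.$$
There are finitely many such sets. The lattice points of $A$ within a bounded distance of a wall lie on finitely many hyperplanes of $A$.

\begin{proposition}\label{prop:generic}
Let $b$ be a regular array with property $\cP$, with values in $K$ and support in $A$. There exist walls, a modulus $M$, and rational functions $\varphi_{\fc,\bfr}\in K(A)$ such that $b=\varphi_{\fc,\bfr}$ on $Y(\fc,\bfr)$ outside a proper Zariski closed subset of $A$.
\end{proposition}
\begin{proof}
\emph{Step 1: clearing denominators.} Apply Lemma~\ref{lem:box} with $k$ coordinates independent on $A$, with $S_N=A\cap B(0,N)$, and with $D_{\bfn}=\den(b_{\bfn})$. On $B(0,N)$, the array $b^{(N)}=Q_N(\theta)b$ takes values in $\cO_K$ whose conjugates are at most $e^{o(N)}$.

For each direction $\xi$, apply Proposition~\ref{prop:binomial} to a proper subset on which $b$ is concentrated at $\xi$. For the resulting $R$, take $\delta=\delta_\xi$ from \eqref{eq:conc}. Finitely many cones $\Gamma(\xi,\delta_\xi/4)$ cover $\Z^m\setminus\{0\}$, and we may use the same $U$, $C_1$, and $C_2$ for all of them. By Lemma~\ref{lem:multiplier}, there is $t=o(N)$ such that (i) and (ii) hold around every $\bfn$ with $C_3t\leq|\bfn|\leq N/2$, where $C_3$ is a constant. With $u=C_1t$, we conclude that
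\begin{equation}\label{eq:annulus}
(U^ub^{(N)})_{\bfn}=0\qquad\text{for }C_3t\leq|\bfn|\leq N/2.
\end{equation}
Write $U=\prod_{i=1}^s(1-\bfx^{\bfv_i})$. In choosing $U$ we may replace $\bfv_1,\bfv_2,\ldots$ in turn by non-zero multiples. So we may assume that $\nu\cdot\bfv_i>0$, and that whenever $\bfv_i$ lies in the $\Q$-span of some of the earlier vectors, it lies in their $\Z$-span.

Let $G_N$ be the part of $U^ub^{(N)}$ with $|\bfn|<C_3t$. By \eqref{eq:annulus}, every exponent of $U^ub^{(N)}-G_N$ has $|\bfn|>N/2$. Its coordinates are all at least $-o(N)$, so $\nu\cdot\bfn\gg N$. Multiplication by the geometric series $(1-\bfx^{\bfv_i})^{-1}$ preserves this inequality. Hence $b^{(N)}$ agrees with $G_N/U^u$ on $B(0,cN)$ for a fixed $c>0$.

\emph{Step 2: partial fractions.} Consider a fraction $\prod(1-\bfx^{\bfv_i})^{-u_i}$ in which the $\bfv_i$ with $u_i>0$ are linearly dependent. One of them, $\bfv_i$, is an integer combination of the earlier ones. So
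$$1-\bfx^{\bfv_i}=\sum_{l<i,\ u_l>0}W_l\,(1-\bfx^{\bfv_l}),$$
where the Laurent polynomials $W_l$ come from a fixed finite set. Multiplying the fraction by the quotient of the right-hand side by the left-hand side moves, in each resulting term, one unit of exponent from some $l$ to $i>l$. This increases $\sum iu_i$ and preserves $\sum u_i$, so starting from $U^{-u}$ it can happen only $O(u)$ times in succession. Thus $G_N/U^u$ is a $K$-linear combination of fractions
$$\bfx^{\bfk}\prod_{i\in J}(1-\bfx^{\bfv_i})^{-u_i},\qquad|\bfk|=o(N),\quad u_i\geq1,\quad\sum u_i=su,$$
with $(\bfv_i)_{i\in J}$ linearly independent.

Such a fraction has coefficient $\prod\binom{y_i+u_i-1}{u_i-1}$ at $\bfn=\bfk+\sum y_i\bfv_i$ with $y_i\in\N_0$, and $0$ elsewhere. Whether $\bfn$ has this form depends only on $\bfn-\bfk$ modulo a fixed $M$ and on the signs of $\lambda(\bfn-\bfk)$, for $\lambda$ in a fixed finite set of rational linear forms. Take as walls the kernels in $F$ of those $\lambda$ that are non-zero on $F$. The other $\lambda$ are constant on $A$.

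It follows that there is $w_N=o(N)$ with the following property. For each $Y=Y(\fc,\bfr)$, let $Y_N$ consist of the points of $Y\cap B(0,cN)$ at distance more than $w_N$ from the walls. Then $b^{(N)}$ is given on $Y_N$ by a polynomial $P_N$ over $K$ of degree $o(N)$.

\emph{Step 3: comparing scales.} The polynomial $P_NQ_{N+1}-P_{N+1}Q_N$ has degree $o(N)$. It vanishes on $Y_N\cap Y_{N+1}$, which contains a $k$-dimensional grid with $\gg N$ points on each side. So it vanishes on $A$ for large $N$, and $\varphi_{\fc,\bfr}=P_N/Q_N\in K(A)$ is independent of $N$.

Let $Q$ be a common denominator of the $\varphi_{\fc,\bfr}$, and fix a translate of $\N_0^m$ containing the support of $b$. Let $g$ be the array equal to the polynomial $Q\varphi_{\fc,\bfr}$ on the part of $Y(\fc,\bfr)$ in this translate, and to $0$ elsewhere. Then $Q(\theta)b-g$ vanishes at all points of the sets $Y_N$ where $Q_N\neq0$. Since $Q_N$ has $O(N^{k-1}\deg Q_N)$ zeros in $A\cap B(0,N)$, the support of $Q(\theta)b-g$ has $o(N^k)$ points in $B(0,cN)$. This array has property $\cP$, and it is regular by Lemma~\ref{lem:semilinear} and Corollary~\ref{cor:regular}. By Proposition~\ref{prop:sparse}, its support is not Zariski dense in $A$.
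\end{proof}

\section{Proof of Theorem~\ref{thm:main1}}\label{sec:proof1}
The plan is to subtract the rational functions given by Proposition~\ref{prop:generic} and repeat the argument on the remaining support. For this we must know that the subtracted arrays are non-degenerate, which requires control of their poles.

For a non-constant polynomial $q$ on $A$, let $q^{\rm top}$ be its homogeneous part of highest degree, a form on $F$. Let $\Lambda(q)$ be the largest rational subspace of $F$ along which $q$ is constant. It contains every $\bfv\in F\cap\Z^m$ for which $q(\bfz+\bfv)$ is proportional to $q(\bfz)$. We call $q$ \emph{rational linear} if it is proportional to a polynomial of degree $1$ over $\Q$. In that case $\Lambda(q)$ is the zero set of $q^{\rm top}$ in $F$.

\begin{proposition}\label{prop:poles}
In Proposition~\ref{prop:generic}, assume that $b$ is non-degenerate. Let $q$ be an irreducible factor over $\Qbar$ of the denominator of $\varphi_{\fc,\bfr}$. Then every zero of $q^{\rm top}$ in the closure of $\fc$ belongs to $\Lambda(q)$.
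\end{proposition}
\begin{proof}
We use induction on $k=\dim A$, allowing the number field to vary. For $k=1$, the only zero of $q^{\rm top}$ is $0$. Let $k\geq2$, and suppose that $\xi\in\bar\fc$ is a direction with $q^{\rm top}(\xi)=0$ and $\xi\notin\Lambda(q)$. By Lemma~\ref{lem:module}, we may multiply the values of $b$ by a polynomial over $\Qbar$.

\emph{Case 1: $\Lambda(q)=0$.} After such a multiplication, we have $\varphi_{\fc,\bfr'}=P_{\bfr'}/q$ for all $\bfr'$, and $q\nmid P_{\bfr_0}$ for some $\bfr_0$. Let $L$ as in \eqref{eq:L} have order $d$, with $Lb=0$ near $\xi$ and $\sigma_L(\,\cdot\,,\xi)\neq0$. Fix $\bfk_0$. The points $\bfz\in Y(\fc,\bfr_0)$ near $\xi$ are Zariski dense in $A$. The equations $(Lb)_{\bfz+\bfk_0}=0$ at these points give the identity
$$\sum_{\bfk\in\bfk_0+F}c_{\bfk}(\bfz+\bfk_0)\,\frac{P_{\bfr_0+\bfk_0-\bfk}(\bfz+\bfk_0-\bfk)}{q(\bfz+\bfk_0-\bfk)}=0\qquad\text{on }A.$$
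The denominators are irreducible and pairwise non-proportional. Hence $q(\bfz)$ divides $c_{\bfk_0}(\bfz+\bfk_0)$ on $A$, and the homogeneous part of degree $d$ of $c_{\bfk_0}$ vanishes at $\xi$. Since $\bfk_0$ was arbitrary, $\sigma_L(\,\cdot\,,\xi)=0$, a contradiction.

\emph{Case 2: $\Lambda(q)\neq0$.} We transfer the pole to a hyperplane of $A$. Multiplying by a polynomial prime to $q$, we may assume that the denominators of all the $\varphi_{\fc',\bfr'}$ are powers of $q$. Choose $\bfv\in\Lambda(q)\cap M\Z^m$ with a negative coordinate. There is $u\in\N$ such that each $\varphi_{\fc',\bfr'}$ is a polynomial of degree less than $u$ along the lines parallel to $\bfv$.

Take $\eta\in\fc$ such that the line $\eta+\R\bfv$ avoids the pairwise intersections of the walls. The half-line $\eta+\R_{\geq0}\bfv$ ends in a chamber that is not contained in $\R^m_{\geq0}$, and the rational functions of that chamber are zero. So it crosses a wall $\Pi$, from a chamber $\fc_-$ to a chamber $\fc_+$, such that
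$$\psi=\varphi_{\fc_+,\bfr}-\varphi_{\fc_-,\bfr}$$
has a pole along $q=0$. Let $\eta\to\xi$ along a sequence for which $\Pi$ and $\fc_\pm$ stay fixed. Let $\fc_0\subseteq\Pi$ be the common open facet of $\fc_\pm$. The point $\xi'$ where $\xi+\R\bfv$ meets $\Pi$ lies in the closure of $\fc_0$, and it satisfies $q^{\rm top}(\xi')=0$ and $\xi'\notin\Lambda(q)$.

Let $A'=\bfn'+\Pi$, where $\bfn'\in A$ and $\bfn'\equiv\bfr\bmod M$. Since $q$ is constant along $\bfv\notin\Pi$, its restriction $q'$ to $A'$ is irreducible and $\Lambda(q')=\Lambda(q)\cap\Pi$. The existence of $\xi'$ shows that $q'$ is not rational linear. Modulo $q$, the numerator of $\psi$ is a non-zero polynomial in the coordinate along $\bfv$. So $\psi|_{A'}$ has a pole along $q'=0$ for all but finitely many $A'$, and we fix such an $A'$.

Let $\bfw$ be a positive integer multiple of $\bfv$, so large that the hyperplanes $A'\pm i\bfw$, for $1\leq i\leq u$, lie on the $\pm$ side of $\bfn_*+\Pi$ and are not contained in the exceptional set of Proposition~\ref{prop:generic}. Put
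$$b'=\bigl((1-\bfx^{\bfw})^u-(1-\bfx^{-\bfw})^u\bigr)b.$$
This array is non-degenerate and has property $\cP$. Its support is not Zariski dense in $A$, by the choice of $u$. For $\bfn\in\bfn'+\fc_0$ with $\bfn\equiv\bfr\bmod M$, outside a proper closed subset of $A'$, we have
$$((1-\bfx^{\pm\bfw})^ub)_{\bfn}=b_{\bfn}-\varphi_{\fc_\mp,\bfr}(\bfn),\qquad\text{and hence}\qquad b'_{\bfn}=\psi(\bfn).$$
Thus $A'$ is a component of the Zariski closure of the support of $b'$.

By Corollary~\ref{cor:flats}, there is a product $G$ of linear polynomials over $\Q$ that vanishes on the other components but not on $A'$. The array $G(\theta)b'$ is supported in $A'$. One of its rational functions, on a chamber whose closure contains $\xi'$, is $G\psi|_{A'}$. This function has a pole along $q'=0$, because $q'$ is not rational linear. By induction $\xi'\in\Lambda(q')\subseteq\Lambda(q)$, a contradiction.
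\end{proof}

\subsection{Proof of part (a) of Theorem~\ref{thm:main1}}
Call an array \emph{basic} if it is non-degenerate and has the form $(P/Q)1_Y$, where $Y\subseteq\N_0^m$ is semilinear, $P$ and $Q$ are polynomials over $K$, and $Q$ has no zero on $Y$. It suffices to show that $a$ is a finite sum of basic arrays. We can then pass to the partition of $\N_0^m$ generated by the sets $Y$ and refine it into simple linear sets.

Among the arrays obtained from $a$ by subtracting finitely many basic arrays, choose $b$ such that the Zariski closure of its support is minimal. It is non-degenerate and has property $\cP$. Suppose that $b\neq0$, and let $A$ be a component of this closure. By Corollary~\ref{cor:flats}, $A$ is a flat. Arrays supported at one point are basic, so $\dim A\geq1$.

Let $G$ be a product of linear polynomials over $\Q$ that vanishes on the other components but not on $A$. Apply Propositions~\ref{prop:generic} and~\ref{prop:poles} to $G(\theta)b$ and divide by $G$. On each set $Y=Y(\fc,\bfr)\cap\N_0^m$, we get $b=P/Q$ outside a proper closed subset of $A$. Here every irreducible factor of $Q$ satisfies the conclusion of Proposition~\ref{prop:poles}, which is automatic for the factors of $G$.

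Put $Y_0=\{\bfn\in Y:Q(\bfn)=0\}$ and $g=(P/Q)1_{Y\setminus Y_0}$. We claim that $1_{Y_0}$ and $g$ are non-degenerate. Both vanish near any direction outside $\bar\fc$. For $\xi\in\bar\fc$, write $Q=Q'Q''$ on $A$, where $Q'$ collects the irreducible factors $q$ with $q^{\rm top}(\xi)=0$. For these factors $\xi\in\Lambda(q)$, so $Q'$ is constant along $E(\xi)$. The factor $Q''$ has no zero near $\xi$, and we extend it to a polynomial on $\C^m$ of the same degree. With $\bfv$ from Lemma~\ref{lem:semilinear}, both
$$(1-\bfx^{\bfv})1_{Y_0}\qquad\text{and}\qquad(1-\bfx^{\bfv})^{1+\deg P}Q''(\theta)g$$
vanish near $\xi$. Since $\xi$ is degenerate for neither operator, the claim follows.

By Corollary~\ref{cor:flats}, the Zariski closure of $Y_0$ is a finite union of flats. Its intersection with $Y$ is $Y_0$, so $Y_0$ is semilinear and $g$ is basic. Subtract these arrays $g$ from $b$, one for each set $Y(\fc,\bfr)$. The result agrees with $b$ outside $A$, and its support is not dense in $A$. This contradicts the choice of $b$. \qed

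\subsection{Proof of parts (b) and (c) of Theorem~\ref{thm:main1}}
Let $Y=\bfn_0+\sum\N_0\bfv_i$ be an infinite set of the partition in (a), and write $a=P/Q$ in lowest terms on its affine span. On a generic ray $\{\bfn_1+t\bfw:t\in\N_0\}\subseteq Y$, the restrictions $P_1(t)$ and $Q_1(t)$ of $P$ and $Q$ remain coprime and keep their degrees.

For (b), suppose that $Q_1$ is non-constant. Let $K'$ be a Galois number field containing $K$ and a root of $Q_1$. Let $p$ be a large prime that splits completely in $K'$, and let $\mathfrak p$ lie above it. There is $t\in\{0,\ldots,p-1\}$ with $Q_1(t)\equiv0$ and $P_1(t)\not\equiv0$ modulo $\mathfrak p$. So $p$ divides $d_{Cp}$ for a constant $C\in\N$. Such primes have positive density, so $\log d_N\gg N$, contrary to the hypothesis.

Thus $a$ is a polynomial on each $Y$, and $f$ is a finite sum of terms
\begin{equation}\label{eq:terms}
P(\theta)\,\frac{\bfx^{\bfn_0}}{\prod_i(1-\bfx^{\bfv_i})}.
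\end{equation}
Each $1-\bfx^{\bfv_i}$ is a product of distinct cyclotomic factors, which proves (b).

For (c), if $P_1/Q_1$ were non-constant, we would have $h(a_{\bfn})\geq\log\Vert\bfn\Vert-O(1)$ along the ray. So $a$ is constant on each $Y$. It therefore takes finitely many values, and the polynomials $P$ in \eqref{eq:terms} are constants. The $\bfv_i$ in each term are linearly independent, so each denominator is squarefree. Hence so is their least common multiple. \qed

\section{Proof of Theorem~\ref{thm:main2}}\label{sec:proof2}
The theorem follows from a local statement. In this section, constants depend only on $K$ and $L$.

\begin{proposition}\label{prop:local}
There exist $C>0$ and a binomial product $U$ with pairwise non-proportional exponents with the following property. Let $X\geq2$ and $\rho\geq X^C$, and let $L$ be $\rho$-steady at $\bfn$. If $a$ is a $K$-valued array with $La=0$ and $H(a_{\bfk})\leq X$ for $\bfk\in B(\bfn,\rho)$, then $(Ua)_{\bfn}=0$.
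\end{proposition}
\begin{proof}
The polynomials $L_{\bfn}$ lie in a compact set of non-zero Laurent polynomials. For each $P$ in this set, apply Proposition~\ref{prop:binomial} to $Z(P)$, and then Lemma~\ref{lem:PDE} to the resulting $R$. By compactness, finitely many $P$ serve for all $\bfn$. So we may use a single binomial product $U_0$, say with $s$ factors, and a single set of constants.

Let $D=[K:\Q]$. By \eqref{eq:Liouville}, multiplication by $\lcm(1,\ldots,\lfloor X^D\rfloor)=e^{O(X^D)}$ makes $a$ integral on $B(\bfn,\rho)$. When $C$ is large, Lemma~\ref{lem:PDE} shows that Proposition~\ref{prop:binomial} applies with $t=O(X^D)$. We obtain
$$U_0^ua=0\ \text{on }B(\bfn,\delta\rho/2),\qquad\text{with }u=O(X^D).$$

Next we make the exponent bounded. The Laurent polynomial $W=4^{-s}U_0U_0^*$ is a unit multiple of $U_0^2$ and takes values in $[0,1]$ on $\T^m$. Let $T=\lfloor\gamma\rho\rfloor$ with $\gamma>0$ small, and put
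$$G=W^{m+1}\sum_{i<u}\binom TiW^i(1-W)^{T-i}.$$
Then $W^{m+1}-G$ is the product of $W^u$ and a Laurent polynomial of degree $O(T)$. Hence $W^{m+1}a=Ga$ on $B(\bfn,\delta\rho/4)$. For $i<u$ we have
$$\binom Ti\leq\Bigl(\frac{u+m}{T}\Bigr)^{m+1}\binom{T+m+1}{i+m+1},$$
so $|G|\leq((u+m)/T)^{m+1}$ on $\T^m$. By \eqref{eq:length}, $\ell(G)=O(u^{m+1}/T)$. The values of $U_0^{2m+2}a$ on $B(\bfn,\delta\rho/5)$ therefore have modulus at most $X^{O(1)}/\rho$. Their heights are $X^{O(1)}$, so they vanish by \eqref{eq:Liouville} when $C$ is large.

Finally, choose a binomial product $U$ with pairwise non-proportional exponents such that $U_0$ divides a power of $U$. Suppose that $(1-\bfx^{\bfv})^2Va=0$ on $B(\bfn,c\rho)$, where $V$ is a fixed Laurent polynomial over $\Z$. In this ball, $Va$ is $O(X^D)$ and is an affine function along the lines parallel to $\bfv$. Hence $(1-\bfx^{\bfv})Va$ is $O(X^D/\rho)$ on $B(\bfn,c\rho/2)$, and it vanishes there by \eqref{eq:Liouville}. A bounded number of such steps removes the repeated factors from a power of $U$, and gives $(Ua)_{\bfn}=0$.
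\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Take $U$ and $C$ from Proposition~\ref{prop:local}, and put $\rho=H_N^C$. We may assume that $\rho\leq N/m$, since otherwise the count is trivial. If $\bfn\in S$ and $\Vert\bfn\Vert\leq N$, then $L$ is not $\rho$-steady at $\bfn$. There are $O(N^{m-1})$ such points with $\mu(\bfn)=0$.

At the other points, Taylor's formula gives $\bfk$ and $\alpha\neq0$ with $\rho^{\Vert\alpha\Vert}|\partial^\alpha c_{\bfk}(\bfn)|>c\,|c_{\bfk}(\bfn)|$, for a constant $c\in(0,1)$. Passing from $0$ to $\alpha$ one derivative at a time, we find a derivative $P$ of $c_{\bfk}$ (possibly $c_{\bfk}$ itself) and an index $i$ with
$$\rho\,|\partial_iP(\bfn)|>c\,|P(\bfn)|.$$
On the line through $\bfn$ parallel to the $i$-th axis, $P$ is then a non-zero polynomial with a complex root within $O(\rho)$ of $n_i$. This leaves $O(\rho)$ points on each line, and $O(\rho N^{m-1})$ points in all.

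Now suppose that $h(a_{\bfn})=o(\log\Vert\bfn\Vert)$, so that $H_N=N^{o(1)}$. If $\xi$ is not degenerate for $L$, then near $\xi$ the operator $L$ is $\gamma|\bfn|$-steady at $\bfn$ for some $\gamma>0$, as in Corollary~\ref{cor:regular}. So $Uf$ vanishes near $\xi$.
\end{proof}

\begin{remark}
As an application, $f=\sum_{\gcd(n_1,n_2)=1}x_1^{n_1}x_2^{n_2}$ satisfies no non-zero linear partial differential equation with polynomial coefficients. Indeed, let $U=\sum u_{\bfk}\bfx^{\bfk}$ with $u_{\bfk_0}\neq0$. Choose distinct large primes $p_{\bfk}$ for the other exponents $\bfk$ of $U$. If $\bfn\equiv\bfk\bmod p_{\bfk}$ for all of them, then $(Uf)_{\bfn}=u_{\bfk_0}a_{\bfn-\bfk_0}$. This is non-zero on a set of positive density.
\end{remark}

\section{Proof of Theorem~\ref{thm:main3}}\label{sec:proof3}
We first show that the array $a$ of coefficients is regular. It vanishes near any direction outside $\R^m_{\geq0}$, so let $\xi\in\R^m_{\geq0}$.

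Let $f$ extend to an open ball centered on $\T^m$. Choose a non-empty open set $\Omega\subseteq\T^m$ and $c>0$ such that $s\bfz$ lies in this ball for $\bfz\in\bar\Omega$ and $e^{-c}\leq s\leq e^c$. We show that $a$ is concentrated on $Z=\T^m\setminus\Omega$ at $\xi$. Let $|R|<\vartheta<1$ on $Z$. Choose a smooth function $\chi:\T^m\to[0,1]$, supported in $\Omega$, that equals $1$ wherever $|R|\geq\vartheta$. After decreasing $c$, we have $|R(s\bfz)|\leq1$ whenever $\chi(\bfz)<1$ and $e^{-c}\leq s\leq e^c$.

Let $0<\epsilon<c$ and $l=n_1+\cdots+n_m$. For small $\delta$, we have $l\geq|\bfn|/2$ on $\Gamma(\xi,\delta)$. With $d\bfz$ the normalized Haar measure, Cauchy's formula gives
$$(R^ja)_{\bfn}=\int_{\T^m}\frac{\bfz^{-\bfn}}{2\pi i}\oint R(t\bfz)^jf(t\bfz)\,\frac{dt}{t^{l+1}}\,d\bfz,$$
where $t$ runs over the contour $t=\omega\exp(c\chi(\omega\bfz)-\epsilon)$, $\omega\in\T$. Where $\chi(\omega\bfz)<1$, we have $|R(t\bfz)^jt^{-l}|\leq e^{\epsilon l}$. Where $\chi(\omega\bfz)=1$, this quantity is at most $C^je^{(\epsilon-c)l}$, with $C$ independent of $\epsilon$. The latter is also at most $e^{\epsilon l}$ if $j\leq\delta|\bfn|$ and $\delta$ is small in terms of $c$ and $C$. Hence $(R^ja)_{\bfn}=O_\epsilon(e^{\epsilon m|\bfn|})$ for every small $\epsilon>0$, which is \eqref{eq:conc}.

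Now apply Proposition~\ref{prop:generic} with $A=\R^m$ and $\bfn_*=0$. Let $Q\neq0$ be a polynomial that is divisible by all the denominators and vanishes on the walls and on the exceptional set. Then $Q(\bfn)a_{\bfn}$ is given by a polynomial on each set $Y(\fc,\bfr)\cap\N_0^m$, and it vanishes elsewhere. So $Q(\theta)f$ is a finite sum of terms of the form \eqref{eq:terms}. \qed

\end{document}
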